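\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=0.98in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Reverse isoperimetric inequalities]{Reverse isoperimetric inequalities for the Monge-Amp\`ere eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simplices are conjectured to minimize the Monge-Amp\`ere eigenvalue among convex domains in $\R^n$ of given volume, and cubes among the centrally symmetric ones. The reciprocal of the eigenvalue is the supremum of $\int_\Omega |u|^{n+1}dx$ over convex functions of unit Monge-Amp\`ere energy. We prove the sharp simplex inequality in every dimension, together with its equality case, when this supremum is taken under the integral sign. For the eigenvalue itself, we prove the two conjectures in large dimensions up to the factors $1.48^n$ and $1.11^n$. These results use the recently announced Mahler inequalities. We also obtain a sharp affine Faber-Krahn inequality for a system of Monge-Amp\`ere equations.
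\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ $(n\geq 2)$ be a bounded open convex domain. For positive constants $p,\gamma,\mu$, consider convex Aleksandrov solutions of the system
\begin{equation}
\label{MASp}
\left\{
\begin{alignedat}{2}
\det D^2 u~& = \gamma |v|^p~&&\text{in}~\Omega,\\
\det D^2 v~& = \mu |u|^{n^2/p}~&&\text{in}~\Omega,\\
u=v &= 0~&&\text{on}~\p\Omega.
\end{alignedat}
\right.
\end{equation}
On a smooth and uniformly convex domain, Zhang-Qi \cite[Theorem 1.5]{ZQ} proved that nontrivial solutions exist exactly when $\gamma\mu^{p/n}$ equals a certain constant $C(n,p,\Omega)$. Le \cite{L2} extended the existence to all bounded convex domains. He also showed that for $p=n$ and $\gamma=\mu$, the system reduces to the eigenvalue problem
$$\det D^2u=\lambda[\Omega]\,|u|^n~\text{in }\Omega,\qquad u=0~\text{on }\p\Omega,$$
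studied in \cite{Ls, L}. Let $\mathcal K(\Omega)$ be the set of convex functions in $C(\overline\Omega)$ that vanish on $\p\Omega$. Let $\mu_u$ be the Monge-Amp\`ere measure of $u$, and let $E(u)=\int_\Omega |u|\,d\mu_u$ be its energy. By \cite[Theorem 1.1]{L},
\begin{equation}
\label{lamdef}
\frac{1}{\lambda[\Omega]}=\sup\left\{\int_\Omega |u|^{n+1}dx:~u\in\mathcal K(\Omega),~E(u)\leq 1\right\}.
\end{equation}

The uniqueness question for the single equation $\det D^2u=|u|^p$ with $p>n$, which is part of the motivation of \cite{L2}, has now been settled by Zhou \cite{Z}. In this note, we turn to the dependence of $\lambda[\Omega]$ and $C(n,p,\Omega)$ on the domain. The quantity
$$\Lambda(\Omega):=\lambda[\Omega]\,|\Omega|^2$$
is affine invariant, and Brandolini-Nitsch-Trombetti \cite{BNT} proved that ellipsoids maximize it. Let $\Delta$ denote a simplex and let $Q=(-1,1)^n$. Concerning the minimum, \cite[Conjecture 1.5]{L} predicts that
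\begin{equation}
\label{conj}
\Lambda(\Omega)\geq\Lambda(\Delta)~\text{for all }\Omega,\qquad \Lambda(\Omega)\geq\Lambda(Q)~\text{for all centrally symmetric }\Omega.
\end{equation}
Gu \cite{Gu} proved the first inequality for $n=2$. To our knowledge, both are open for every $n\geq3$. One obstacle is that no formula is known for the eigenfunctions of $\Delta$ and $Q$.

The conjecture resembles Mahler's conjecture. For $x\in\Omega$, let $\Omega^x$ be the polar body of $\Omega-x$, and set
$$P(\Omega)=\min_{x\in\Omega}|\Omega^x|,\qquad M(\Omega)=|\Omega|\,P(\Omega).$$
We write $B_r$ for the ball of radius $r$ centered at the origin, and $\omega_n=|B_1|$. The following results will be quoted.

\begin{thm}
\label{known}
Let $\Omega$ be a bounded open convex domain in $\R^n$.
\begin{itemize}
\item[(i)] (Blaschke-Santal\'o inequality; see \cite[Chapter 10]{Sch}) $M(\Omega)\leq\omega_n^2$, with equality if and only if $\Omega$ is an ellipsoid.
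\item[(ii)] (\cite{O1}) $M(\Omega)\geq M(\Delta)=(n+1)^{n+1}/(n!)^2$.
\item[(iii)] (\cite{O2}) If $\Omega$ is centrally symmetric, then $M(\Omega)\geq M(Q)=4^n/n!$.
\end{itemize}
\end{thm}

Parts (ii) and (iii) are taken from recent preprints. For $n=3$, see also \cite{CLXX} and \cite{IS}, respectively.

Our first result is the simplex inequality in (\ref{conj}) with the supremum and the integral in (\ref{lamdef}) interchanged. Define
$$g_\Omega(x):=\sup\left\{|u(x)|^{n+1}:~u\in\mathcal K(\Omega),~E(u)\leq1\right\}.$$
We will see that $g_\Omega(x)=|\Omega^x|^{-1}$.

\begin{thm}
\label{trace_thm}
Let $\Omega$ be a bounded open convex domain in $\R^n$. Then
\begin{equation}
\label{trace}
\int_\Omega g_\Omega(x)\,dx=\int_\Omega\frac{dx}{|\Omega^x|}\leq\frac{(n!)^3}{(2n+1)!}\,|\Omega|^2.
\end{equation}
Equality holds if and only if $\Omega$ is a simplex.
\end{thm}

Note that $\lambda[\Omega]^{-1}\leq\int_\Omega g_\Omega\,dx$, and that Theorem \ref{known}(ii) is the sharp bound for $\sup_\Omega g_\Omega$. On an interval, $g_\Omega$ is the diagonal of the Green's function, and its integral is the sum of the reciprocals of all Dirichlet eigenvalues. Thus (\ref{trace}) can be viewed as a sharp trace inequality.

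Our second result concerns the eigenvalue itself.

\begin{thm}
\label{exp_thm}
There is $n_0$ such that, for all $n\geq n_0$ and all bounded open convex domains $\Omega\subset\R^n$,
\begin{equation}
\label{exp1}
\frac{\Lambda(\Omega)}{\Lambda(\Delta)}\geq 1.48^{-n}\left(\frac{M(\Omega)}{M(\Delta)}\right)^2
\quad\text{and}\quad
\frac{\Lambda(\Omega)}{\Lambda(Q)}\geq 1.11^{-n}\left(\frac{M(\Omega)}{M(Q)}\right)^2.
\end{equation}
In particular, for $n\geq n_0$:
\begin{itemize}
\item[(i)] $\Lambda(\Omega)\geq1.48^{-n}\Lambda(\Delta)$ for all $\Omega$, and $\Lambda(\Omega)\geq1.11^{-n}\Lambda(Q)$ for all centrally symmetric $\Omega$.
\item[(ii)] $\Lambda(\Omega)>\Lambda(\Delta)$ whenever $M(\Omega)\geq1.22^nM(\Delta)$, and $\Lambda(\Omega)>\Lambda(Q)$ whenever $M(\Omega)\geq1.06^nM(Q)$.
\end{itemize}
\end{thm}

For the system (\ref{MASp}), where no analogue of (\ref{lamdef}) is available to us when $p\neq n$, we prove a sharp lower bound in terms of the polar volume.

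\begin{thm}
\label{sys_thm}
Let $\Omega$ be a bounded open convex domain in $\R^n$ and let $p>0$. Assume that nontrivial functions $u,v\in\mathcal K(\Omega)$ solve (\ref{MASp}). Then
\begin{equation}
\label{FK}
\gamma\mu^{p/n}\geq C(n,p,B_1)\left(\frac{P(\Omega)}{\omega_n}\right)^{\frac{2(n+p)}{n}}.
\end{equation}
Equality holds if and only if $\Omega$ is an ellipsoid.
\end{thm}

\begin{rem}
We do not prove (\ref{conj}). Theorem \ref{trace_thm} is sharp, but for a quantity larger than $\lambda[\Omega]^{-1}$, while Theorem \ref{exp_thm} loses an exponential factor.
\end{rem}

\begin{rem}
Theorem \ref{trace_thm} uses Theorem \ref{known}(iii) in dimension $n+1$, and Theorem \ref{exp_thm}(i) uses Theorem \ref{known}(ii) and (iii). The inequalities (\ref{exp1}), Theorem \ref{exp_thm}(ii) and Theorem \ref{sys_thm} do not depend on \cite{O1, O2}.
\end{rem}

Let us describe the arguments and their sources. For Theorem \ref{trace_thm}, we pass to the cone $\mathcal C\subset\R^{n+1}$ over $\Omega$. The bodies $\mathcal C\cap(X-\mathcal C)$ are centrally symmetric even when $\Omega$ is not. The symmetric Mahler inequality and an inequality of Rogers-Shephard \cite{RS} show that their volumes dominate a homogeneous extension of $g_\Omega$. These volumes form a convolution, which can be integrated exactly.

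Theorems \ref{exp_thm} and \ref{sys_thm} rest on a symmetrization in which a level set is measured by the volume of its polar. It is an affine version of the symmetrizations of Talenti \cite{Ta} and Tso \cite{Tso}. We attribute this use of affine isoperimetric inequalities to \cite{BNT} and claim no novelty for the resulting estimates for a single equation. We prove them below because we need them for Aleksandrov solutions. A related inequality, with the torsional rigidity as the constraint, is in \cite{DP}. The other half of Theorem \ref{exp_thm} consists of test functions for the cube and the simplex that come close to the lower bound.

Section \ref{estsec} collects the estimates for the energy and the level sets. Theorems \ref{trace_thm}, \ref{exp_thm} and \ref{sys_thm} are proved in Sections \ref{tracesec}, \ref{expsec} and \ref{syssec}, respectively.

\section{Energy and level set estimates}
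\label{estsec}

Let $h_K(y)=\sup_{x\in K}x\cdot y$ be the support function of a bounded convex set $K$. For $u\in\mathcal K(\Omega)$, let $u^*(y)=\max_{x\in\overline\Omega}(x\cdot y-u(x))$. We use the identity
\begin{equation}
\label{Leg}
E(u)=(n+1)\int_{\R^n}(u^*-h_\Omega)\,dy,
\end{equation}
which holds in $[0,\infty]$ for all $u\in\mathcal K(\Omega)$; see \cite[Lemma 2.2]{Z}, and \cite{Sa} for the underlying idea. Also, if $k$ is continuous, positively $1$-homogeneous and positive on $\R^n\setminus\{0\}$, then
\begin{equation}
\label{homog}
|\{k\leq1\}|=(n+1)\int_{\R^n}(1-k)^+dy=\frac1{n!}\int_{\R^n}e^{-k}dy.
\end{equation}

\begin{lem}
\label{testlem}
We have $g_\Omega(x)=|\Omega^x|^{-1}$ for all $x\in\Omega$. Moreover, for every compact convex set $L\subset\Omega$ with $|L|>0$,
\begin{equation}
\label{test}
\lambda[\Omega]\leq\frac{1}{n!\,|L|}\int_{\R^n}e^{-(h_\Omega-h_L)}dy.
\end{equation}
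\end{lem}

\begin{proof}
For a nonempty compact convex set $L\subset\Omega$, define
$$u_L(x)=-\max\{t\in[0,1]:x\in(1-t)\overline\Omega+tL\}.$$
This function is convex and equals $-1$ on $L$. It satisfies $|u_L(x)|\leq\dist(x,\p\Omega)/\dist(L,\p\Omega)$, so $u_L\in\mathcal K(\Omega)$. Since $u_L^*=\max\{h_\Omega,h_L+1\}$, (\ref{Leg}) and (\ref{homog}) give
$$E(u_L)=|\{h_\Omega-h_L\leq1\}|=\frac1{n!}\int_{\R^n}e^{-(h_\Omega-h_L)}dy.$$
Together with $\int_\Omega|u_L|^{n+1}dx\geq|L|$, this proves (\ref{test}).

Now take $L=\{x\}$, so that $E(u_L)=|\Omega^x|$. If $u\in\mathcal K(\Omega)$ and $u(x)=-1$, then $u^*\geq u_L^*$, and hence $E(u)\geq|\Omega^x|$. The formula for $g_\Omega$ follows by homogeneity.
\end{proof}

For a convex body $K$, let $\rho(K)=(\omega_n/P(K))^{1/n}$, where $P(K)$ refers to the interior of $K$. Equivalently,
\begin{equation}
\label{rhodef}
\rho(K)=\max_{z\in\operatorname{int}K}\|h_{K-z}\|_{-n},\qquad\text{where }\|f\|_{-n}:=\left(\frac{1}{n\omega_n}\int_{\mathbb S^{n-1}}f^{-n}d\theta\right)^{-1/n}.
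\end{equation}
The function $\rho$ is monotone under inclusion, and Theorem \ref{known}(i) says that $|K|\leq\omega_n\rho(K)^n$.

Given a nontrivial $u\in\mathcal K(\Omega)$ and $0\leq t<H:=\|u\|_{L^\infty(\Omega)}$, we set
$$K_t=\overline{\{|u|>t\}},\qquad\rho(t)=\rho(K_t),\qquad m(t)=\mu_u(\{|u|>t\}),\qquad R=\rho(0).$$
Thus $R^n=\omega_n/P(\Omega)$, the function $\rho(t)$ is nonincreasing, and $m(t)<\infty$ for $t>0$.

\begin{lem}
\label{levlem}
For almost every $t\in(0,H)$, we have $-\rho'(t)\geq(\omega_n/m(t))^{1/n}$.
\end{lem}

\begin{proof}
Let $0<s<t<H$ and put $k=h_{K_s}-h_{K_t}$. Since $K_t$ lies in the interior of $K_s$, we have $k>0$ on $\R^n\setminus\{0\}$.

Suppose that $k(y)<t-s$. The concave function $x\cdot y-u(x)$ is at most $h_{K_s}(y)+s$ on $\p K_s$, while its maximum over $K_t$ is at least $h_{K_t}(y)+t$. Its maximum over $K_s$ is therefore attained at an interior point $x$, and $y\in\p u(x)$. It follows that
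\begin{equation}
\label{mlow}
m(s)\geq|\{k<t-s\}|=\omega_n(t-s)^n\|k\|_{-n}^{-n}.
\end{equation}
Let $z$ be the point that attains the maximum in (\ref{rhodef}) for $K_t$. The reverse Minkowski inequality for the exponent $-n$ gives
$$\rho(s)\geq\|h_{K_s-z}\|_{-n}\geq\|h_{K_t-z}\|_{-n}+\|k\|_{-n}=\rho(t)+\|k\|_{-n}.$$
Combining this with (\ref{mlow}), we get $\rho(s)-\rho(t)\geq(t-s)(\omega_n/m(s))^{1/n}$. Now let $t\searrow s$ at a point $s$ where $\rho$ is differentiable.
\end{proof}

\begin{prop}
\label{lowprop}
For every bounded open convex domain $\Omega\subset\R^n$,
$$\Lambda(\Omega)\geq\binom{2n}{n}\frac{M(\Omega)^2}{\omega_n^2}.$$
\end{prop}

\begin{proof}
Let $u\in\mathcal K(\Omega)$ be nontrivial with $E(u)=\int_0^Hm(s)\,ds\leq1$. By H\"older's inequality and Lemma \ref{levlem}, for $0<t<H$,
$$\omega_nt^{n+1}\leq\left(\int_0^tm\,ds\right)\left(\int_0^t\Big(\frac{\omega_n}{m}\Big)^{1/n}ds\right)^n\leq(R-\rho(t))^n.$$
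Since $|\{|u|>t\}|\leq\omega_n\rho(t)^n$, we obtain for all $\tau>0$
$$|\{|u|^{n+1}>\tau\}|\leq\omega_n\left[\big(R-(\omega_n\tau)^{1/n}\big)^+\right]^n.$$
Integrating in $\tau$ and substituting $\sigma=(\omega_n\tau)^{1/n}$, we find
$$\int_\Omega|u|^{n+1}dx\leq n\int_0^R(R-\sigma)^n\sigma^{n-1}d\sigma=\binom{2n}{n}^{-1}R^{2n}.$$
The proposition follows from (\ref{lamdef}) and $R^n=\omega_n/P(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{trace_thm}}
\label{tracesec}

We need the following inequality of Rogers-Shephard \cite{RS}. If $A\subset\R^N$ is a convex body containing the origin, then
\begin{equation}
\label{RSineq}
|\conv(A\cup(-A))|\leq2^N|A|,
\end{equation}
with equality if and only if $A$ is a simplex with a vertex at the origin.

\begin{proof}[Proof of Theorem \ref{trace_thm}]
The identity in (\ref{trace}) is part of Lemma \ref{testlem}. Let $N=n+1$, and consider the cone
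$$\mathcal C=\{(sx,s):x\in\overline\Omega,~s\geq0\}\subset\R^N$$
and its dual
$$\mathcal C^*=\{Y:X\cdot Y\geq0~\text{for all }X\in\mathcal C\}=\{(y,\tau):\tau\geq h_\Omega(-y)\}.$$
For $X=(sx,s)$ in the interior of $\mathcal C$, we integrate first in $\tau$ and then use (\ref{homog}) to get
\begin{equation}
\label{phi}
\varphi(X):=\int_{\mathcal C^*}e^{-X\cdot Y}dY=\frac1s\int_{\R^n}e^{-s\,h_{\Omega-x}(-y)}dy=\frac{n!\,|\Omega^x|}{s^{n+1}}.
\end{equation}

\medskip\noindent
{\it Step 1: For every $X$ in the interior of $\mathcal C$,}
\begin{equation}
\label{pointwise}
\frac1{\varphi(X)}\leq|\mathcal C\cap(X-\mathcal C)|,
\end{equation}
{\it with equality if and only if $\Omega$ is a simplex.}

Consider the convex bodies
$$D=\{Z\in\R^N:X/2+Z\in\mathcal C,~X/2-Z\in\mathcal C\},\qquad A=\{Y\in\mathcal C^*:X\cdot Y\leq1\}.$$
The body $D$ is a translate of $\mathcal C\cap(X-\mathcal C)$ and is symmetric about the origin. By homogeneity, $\varphi(X)=N!\,|A|$.

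Since $\mathcal C^{**}=\mathcal C$, a point $Z$ belongs to $D$ if and only if $|Z\cdot Y|\leq X\cdot Y/2$ for all $Y\in\mathcal C^*$. This holds if and only if $|Z\cdot Y|\leq1/2$ for all $Y\in A$. Hence the polar of $D$ is
$$D^\circ=2\conv(A\cup(-A)),$$
and (\ref{RSineq}) gives $|D^\circ|\leq4^N|A|$. Applying Theorem \ref{known}(iii) to $D$ in $\R^N$, we obtain
$$|D|\geq\frac{4^N}{N!\,|D^\circ|}\geq\frac1{N!\,|A|}=\frac1{\varphi(X)}.$$
This is (\ref{pointwise}).

If equality holds, then equality holds in (\ref{RSineq}), so $A$ is a simplex with a vertex at the origin. Then $\mathcal C^*$ and $\mathcal C$ are simplicial cones, and $\Omega$ is a simplex. Conversely, if $\Omega$ is a simplex, then a linear map of determinant $\pm1$ takes $\mathcal C$ onto $[0,\infty)^N$. In these coordinates, both sides of (\ref{pointwise}) equal $X_1\cdots X_N$.

\medskip\noindent
{\it Step 2: Integration.}

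We multiply (\ref{pointwise}) by $e^{-s}$, where $s$ is the last coordinate of $X$, and integrate over $\mathcal C$. The right hand side of (\ref{pointwise}) is the convolution of the indicator function of $\mathcal C$ with itself, and $s$ is linear. Therefore, using $dX=s^n\,ds\,dx$,
$$\int_{\mathcal C}e^{-s}\,|\mathcal C\cap(X-\mathcal C)|\,dX=\left(\int_{\mathcal C}e^{-s}dX\right)^2=(n!)^2|\Omega|^2.$$
On the other hand, by (\ref{phi}),
$$\int_{\mathcal C}\frac{e^{-s}}{\varphi(X)}\,dX=\int_0^\infty s^{2n+1}e^{-s}ds\int_\Omega\frac{dx}{n!\,|\Omega^x|}=\frac{(2n+1)!}{n!}\int_\Omega\frac{dx}{|\Omega^x|}.$$
This proves (\ref{trace}). By {\it Step 1}, the inequality is an equality for simplices and is strict for all other domains.
\end{proof}

\section{Proof of Theorem \ref{exp_thm}}
\label{expsec}

We will apply (\ref{test}) to sets whose volume is estimated by the following form of the law of large numbers.

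\begin{lem}
\label{LLN}
Let $\psi_1,\dots,\psi_k$ be nonnegative continuous functions on an open interval $I$, and let $\psi=\sum_j\psi_j$. Assume that $\int_I(1+\psi^2)e^{-\psi}dx<\infty$. Set $J=\int_Ie^{-\psi}dx$ and $a_j=J^{-1}\int_I\psi_je^{-\psi}dx$. Then, for all large $N$,
$$\Big|\Big\{X\in I^N:\sum_{i=1}^N\psi_j(X_i)\leq Na_j+N^{2/3}~\text{for all }j\Big\}\Big|\geq\frac12J^N\exp\Big(N\sum_{j=1}^ka_j-kN^{2/3}\Big).$$
\end{lem}

\begin{proof}
Give $I^N$ the probability density $J^{-N}\prod_ie^{-\psi(X_i)}$. By Chebyshev's inequality, for large $N$, the set where $|\sum_i\psi_j(X_i)-Na_j|\leq N^{2/3}$ for all $j$ has probability at least $1/2$. On this set, the density is at most $J^{-N}\exp(-N\sum_ja_j+kN^{2/3})$.
\end{proof}

Let $\mathsf K_1$ be the modified Bessel function of the second kind. For $z,b>0$, it satisfies
$$\mathsf K_1(z)=z\int_1^\infty e^{-zs}\sqrt{s^2-1}\,ds,\qquad\int_0^\infty e^{-x-b/x}dx=2\sqrt b\,\mathsf K_1(2\sqrt b).$$
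The only numerical inputs are the tabulated values \cite[Table 9.8]{AS}
\begin{equation}
\label{Bessel}
e^2\mathsf K_1(2)=1.03347\ldots,\qquad e^{5/2}\mathsf K_1(5/2)=0.90017\ldots.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exp_thm}]
We bound $\Lambda(Q)$ and $\Lambda(\Delta)$ from above, and then compare with Proposition \ref{lowprop}.

\medskip\noindent
{\it Step 1: $\limsup_{n\to\infty}(n!\,\Lambda(Q))^{1/n}<11.25$.}

Let $\psi(x)=x^2/(1-|x|)$ on $I=(-1,1)$. This function is convex and tends to infinity at $\pm1$. Since $|\{\psi\leq t\}|=\sqrt{t^2+4t}-t$, we have
$$J=\int_Ie^{-\psi}dx=\int_0^\infty e^{-t}\big(\sqrt{t^2+4t}-t\big)dt=2e^2\mathsf K_1(2)-1>1.0669.$$
Let $a$ be the mean of $\psi$ as in Lemma \ref{LLN}, let $t=na+n^{2/3}$, and let
$$L=\Big\{x\in Q:\sum_{i=1}^n\psi(x_i)\leq t\Big\}.$$
Then $L$ is a compact convex subset of $Q$, and $|L|\geq J^ne^{t-o(n)}$ by Lemma \ref{LLN}.

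For $x\in I$ and $y\in\R$, the arithmetic-geometric mean inequality gives
$$xy-\psi(x)\leq|y|+2-(1-|x|)(1+|y|)-\frac1{1-|x|}\leq|y|+2-2\sqrt{1+|y|}.$$
Summing over the coordinates and using $h_Q(y)=\sum_i|y_i|$, we find that
$$h_L(y)-h_Q(y)\leq t+\sum_{i=1}^n\big(2-2\sqrt{1+|y_i|}\big).$$
Because $\int_\R e^{2-2\sqrt{1+|y|}}dy=3$, (\ref{test}) yields
$$n!\,\lambda[Q]\leq\frac{3^ne^t}{|L|}\leq\Big(\frac3J\Big)^ne^{o(n)}.$$
The claim follows from $|Q|^2=4^n$ and $12/J<11.25$.

\medskip\noindent
{\it Step 2: $\limsup_{n\to\infty}(n!\,\Lambda(\Delta))^{1/n}<6.93$.}

Let $N=n+1$ and $b=25/16$. We use Lemma \ref{LLN} with $I=(0,\infty)$, $\psi_1(x)=x$ and $\psi_2(x)=b/x$. Now $J=\frac52\mathsf K_1(5/2)$. Put $s=Na_1+N^{2/3}$ and $t=Na_2+N^{2/3}$. By affine invariance, we may take
$$\Delta=\{x\in\R^n:x_0,x_1,\dots,x_n>0\},\qquad\text{where }x_0:=s-x_1-\dots-x_n.$$
The set
$$L=\Big\{x\in\Delta:\sum_{i=0}^n\frac b{x_i}\leq t\Big\}$$
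is a compact convex subset of $\Delta$.

We first estimate $|L|$. Suppose that $X\in(0,\infty)^N$ satisfies $\sum_iX_i\leq s$ and $\sum_ib/X_i\leq t$. Dilating $X$ until its coordinates sum to $s$ preserves the second inequality. Thus $X$ lies in the set
$$\{\tau(x_0,\dots,x_n):0<\tau\leq1,~x\in L\},$$
whose volume is $s|L|/N$. Lemma \ref{LLN} therefore gives
\begin{equation}
\label{volL}
|L|\geq J^ne^{na_1+t-o(n)}.
\end{equation}

Next, we estimate the integral in (\ref{test}). The permutations of $x_0,\dots,x_n$ are volume preserving affine maps that leave both $\Delta$ and $L$ invariant. Hence the normal cones at the $n+1$ vertices of $\Delta$ contribute equally. The normal cone at the origin is $\{-\eta:\eta\in[0,\infty)^n\}$, and $h_\Delta=0$ there. For $x\in L$ and such $\eta$,
$$x\cdot\eta\geq\sum_{i=1}^n\Big(x_i\eta_i+\frac b{x_i}\Big)-t\geq\sum_{i=1}^n2\sqrt{b\eta_i}-t.$$
Since $\int_0^\infty e^{-2\sqrt{b\eta}}d\eta=1/(2b)$, it follows that
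\begin{equation}
\label{intL}
\int_{\R^n}e^{-(h_\Delta-h_L)}dy\leq(n+1)\,e^t\,(2b)^{-n}.
\end{equation}

Finally, $|\Delta|=s^n/n!=(ea_1)^ne^{o(n)}$. Combining this with (\ref{test}), (\ref{volL}) and (\ref{intL}), and using $a^2e^{2-a}\leq4$ for $a>0$, we get
$$\limsup_{n\to\infty}(n!\,\Lambda(\Delta))^{1/n}\leq\frac{a_1^2e^{2-a_1}}{2bJ}\leq\frac2{bJ}=\frac{64}{125\,\mathsf K_1(5/2)}.$$
By (\ref{Bessel}), $\mathsf K_1(5/2)>0.07389$, so the last number is less than $6.93$.

\medskip\noindent
{\it Step 3: Conclusion.}

By Stirling's formula, as $n\to\infty$,
$$\binom{2n}n^{1/n}\to4,\qquad(n!\,\omega_n^2)^{1/n}\to2\pi,\qquad(n!\,M(\Delta))^{1/n}\to e,$$
while $(n!\,M(Q))^{1/n}=4$. Consequently,
$$\left(n!\binom{2n}n\frac{M(\Delta)^2}{\omega_n^2}\right)^{1/n}\to\frac{2e^2}\pi>4.70,\qquad\left(n!\binom{2n}n\frac{M(Q)^2}{\omega_n^2}\right)^{1/n}\to\frac{32}\pi>10.18.$$
We have $6.93/4.70<1.48$ and $11.25/10.18<1.11$. By {\it Steps 1} and {\it 2}, there is $n_0$ such that for $n\geq n_0$,
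$$\binom{2n}n\frac{M(\Delta)^2}{\omega_n^2}\geq1.48^{-n}\Lambda(\Delta),\qquad\binom{2n}n\frac{M(Q)^2}{\omega_n^2}\geq1.11^{-n}\Lambda(Q).$$
Now (\ref{exp1}) follows from Proposition \ref{lowprop}. Part (i) is a consequence of (\ref{exp1}) and Theorem \ref{known}(ii) and (iii). Part (ii) holds because $1.22^2>1.48$ and $1.06^2>1.11$.
\end{proof}

\section{Proof of Theorem \ref{sys_thm}}
\label{syssec}

Let $R=(\omega_n/P(\Omega))^{1/n}$ as before, and define $r_0$ by $|B_{r_0}|=|\Omega|$. By Theorem \ref{known}(i), $r_0\leq R$, with equality exactly for ellipsoids.

By a {\it profile}, we mean a continuous nonincreasing function $w$ on $[0,R]$ that is positive on $[0,R)$. For a profile $w$, set
$$G_w(r)=\Big(n\int_0^rw(\sigma)\sigma^{n-1}d\sigma\Big)^{1/n},\qquad Tw(r)=\int_r^RG_w(\sigma)\,d\sigma.$$
Then $Tw$ is a concave profile vanishing at $R$, and $-Tw(|x|)$ solves the Monge-Amp\`ere equation in $B_R$ with right hand side $w(|x|)$. The map $T$ is order preserving and homogeneous of degree $1/n$. For a nonnegative measurable function $f$ on $\Omega$, we write $f\preceq w$ if
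$$|\{x\in\Omega:f(x)>t\}|\leq|\{x\in B_R:w(|x|)>t\}|\quad\text{for all }t\geq0.$$

\begin{lem}
\label{complem}
For each profile $w$, there is $\e\in[0,1)$, which is positive when $r_0<R$, with the following property. If $u\in\mathcal K(\Omega)$ is nontrivial, $\det D^2u=f$ in $\Omega$, and $f\preceq cw$ for some $c>0$, then
$$|u|\preceq(1-\e)\,c^{1/n}\,Tw.$$
\end{lem}

\begin{proof}
By homogeneity, we can assume that $c=1$. Put
$$\tilde G(r)=G_w(\min\{r,r_0\}),\qquad W(r)=\int_r^R\tilde G(\sigma)\,d\sigma.$$
If $A\subset\Omega$ and $|A|\leq|B_r|$ with $r\leq R$, then the layer cake formula and $f\preceq w$ give
$$\int_Af\,dx\leq\int_{B_r}w(|x|)\,dx=\omega_nG_w(r)^n.$$
The set $\{|u|>t\}$ has measure at most $\min\{|B_{\rho(t)}|,|B_{r_0}|\}$. Thus $m(t)\leq\omega_n\tilde G(\rho(t))^n$.

By Lemma \ref{levlem}, the nonnegative nondecreasing function $t\mapsto W(\rho(t))$ has derivative at least $1$ almost everywhere. Hence $W(\rho(t))\geq t$ for $0\leq t<H$. As $W$ is strictly decreasing, we have $W>t$ on $[0,\rho(t))$. Therefore $|u|\preceq W$.

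The function $G_w-\tilde G$ is nonnegative and nondecreasing. Let $d$ be its mean over $[0,R]$. Then $0\leq d<G_w(R)$, and $d>0$ when $r_0<R$. Moreover,
$$Tw(r)-W(r)\geq d\,(R-r)\geq\frac d{G_w(R)}\,Tw(r).$$
The lemma follows with $\e=d/G_w(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sys_thm}]
We compare $(u,v)$ with a radial solution in $B_R$.

\medskip\noindent
{\it Step 1: The radial solution.}

Let $\mathcal S\subset C[0,R]$ be the closed convex set of concave profiles $V$ with $V(0)=1$ and $V(R)=0$. Define $\Theta V=T\big((T(V^p))^{n^2/p}\big)$. Every $V\in\mathcal S$ satisfies $1-r/R\leq V\leq1$. Hence the functions $\Theta V$ are uniformly Lipschitz, and $\Theta V(0)$ is bounded below by a positive constant. By Schauder's theorem, the continuous map $V\mapsto\Theta V/\Theta V(0)$ has a fixed point $V\in\mathcal S$. With $U=T(V^p)$ and $\mu_0=(\Theta V(0))^{-n}$, we have
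$$U=T(V^p),\qquad V=\mu_0^{1/n}\,T(U^{n^2/p}).$$
So $-U(|x|)$ and $-V(|x|)$ solve (\ref{MASp}) in $B_R$ with the constants $1$ and $\mu_0$. By \cite[Theorem 1.5]{ZQ} and scaling,
$$\mu_0^{p/n}=C(n,p,B_R)=C(n,p,B_1)\,R^{-2(n+p)}.$$
This is the right hand side of (\ref{FK}).

\medskip\noindent
{\it Step 2: Comparison.}

Let $\mathcal A=\{a>0:|v|\preceq aV\}$. Since $\det D^2v$ is bounded, Lemma \ref{complem} with a constant profile shows that $|v|\preceq C(R^2-r^2)$ for some $C$. Because $V\geq1-r/R$, the set $\mathcal A$ is not empty. Also, $\inf\mathcal A\geq\|v\|_{L^\infty(\Omega)}>0$.

Let $\e$ be given by Lemma \ref{complem} for the profile $V^p$, and let $a\in\mathcal A$. Then $\gamma|v|^p\preceq\gamma a^pV^p$, and the first equation of (\ref{MASp}) yields
$$|u|\preceq(1-\e)\,\gamma^{1/n}a^{p/n}\,U.$$
Applying the lemma to the second equation, and discarding its gain, we obtain
$$|v|\preceq\theta aV,\qquad\text{where }\theta=(1-\e)^{n/p}\,\gamma^{1/p}\,(\mu/\mu_0)^{1/n}.$$
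Thus $\theta\mathcal A\subset\mathcal A$, which forces $\theta\geq1$. In other words,
$$\gamma\mu^{p/n}\geq(1-\e)^{-n}\mu_0^{p/n}.$$
This proves (\ref{FK}), with strict inequality unless $\Omega$ is an ellipsoid.

If $\Omega$ is an ellipsoid, then it is the image of $B_R$ under a volume preserving affine map. This map carries the solution of {\it Step 1} to a solution in $\Omega$ with the same constants. By \cite[Theorem 1.5]{ZQ}, $\gamma\mu^{p/n}=C(n,p,\Omega)=\mu_0^{p/n}$, and equality holds in (\ref{FK}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of mathematical functions}, National Bureau of Standards, 1964.

\bibitem{BNT} B. Brandolini, C. Nitsch and C. Trombetti, New isoperimetric estimates for solutions to Monge-Amp\`ere equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 1265--1275.

\bibitem{CLXX} S. Chen, Y. Li, D. Xi and Z.-F. Xu, The Mahler conjecture in three dimensions, arXiv:2605.09334.

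\bibitem{DP} F. Della Pietra, A. L. Masiello, C. Nitsch, F. Salerno and C. Trombetti, Kohler-Jobin inequalities for the Monge-Amp\`ere operator, arXiv:2612.05349.

\bibitem{Gu} C. Gu, Triangles minimize the Monge-Amp\`ere eigenvalue among planar bounded convex domains of a given area, arXiv:2609.15563.

\bibitem{IS} H. Iriyeh and M. Shibata, Symmetric Mahler's conjecture for the volume product in the 3-dimensional case, {\it Duke Math. J.} {\bf 169} (2020), 1077--1134.

\bibitem{L} N. Q. Le, The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 18} (2018), 1519--1559.

\bibitem{L2} N. Q. Le, Uniqueness for a system of Monge-Amp\`ere equations, arXiv:2001.02196.

\bibitem{Ls} P.-L. Lions, Two remarks on Monge-Amp\`ere equations, {\it Ann. Mat. Pura Appl. (4)} {\bf 142} (1985), 263--275.

\bibitem{O1} OpenAI, The Mahler conjecture for general convex bodies, preprint, 2026, github.com/openai/math.

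\bibitem{O2} OpenAI, preprint on the symmetric Mahler conjecture, 2026, github.com/openai/math.

\bibitem{RS} C. A. Rogers and G. C. Shephard, Convex bodies associated with a given convex body, {\it J. London Math. Soc.} {\bf 33} (1958), 270--281.

\bibitem{Sa} P. Salani, A Brunn-Minkowski inequality for the Monge-Amp\`ere eigenvalue, {\it Adv. Math.} {\bf 194} (2005), 67--86.

\bibitem{Sch} R. Schneider, {\it Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Ta} G. Talenti, Some estimates of solutions to Monge-Amp\`ere type equations in dimension two, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 8} (1981), 183--230.

\bibitem{Tso} K. Tso, On symmetrization and Hessian equations, {\it J. Analyse Math.} {\bf 52} (1989), 94--106.

\bibitem{ZQ} Z. Zhang and Z. Qi, On a power-type coupled system of Monge-Amp\`ere equations, arXiv:1412.3519.

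\bibitem{Z} Y. Zhou, Uniqueness for the degenerate Monge-Amp\`ere equation on arbitrary bounded convex domains, arXiv:2608.22519.
\end{thebibliography}

\end{document}
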